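\documentclass[a4paper,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\measure}{\mathsf{measure}}
\newcommand{\estimate}{\mathsf{estimate}}
\newtheorem{assumption}[theorem]{Assumption}

\title{Reset-Free Learning of Weighted Automata\\ via Linear Homing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for active automata learning usually restart the system before
each query. Rivest and Schapire removed this requirement for deterministic
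finite automata with reliable outputs. We remove it for weighted automata
over any field: they can be learned exactly, in expected polynomial time, from
one uninterrupted run and counterexamples. For real weighted automata with
bounded outputs, we also give a polynomial-time approximate learner that
tolerates random noise in every observation. Neither result assumes
stability, mixing, reversibility or good conditioning.
\end{abstract}

\section{Introduction}\label{sec:intro}

A membership query, as used in Angluin's algorithm~\cite{Angluin87}, presupposes
a reset: the system is put back into its initial state and then given a word.
A robot's surroundings or a running physical process offer no such operation.
For finite automata this obstacle was overcome by Rivest and
Schapire~\cite{RS93}. Their learner uses a \emph{homing sequence}, whose
outputs reveal the state in which it ends. It keeps one copy of Angluin's
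algorithm for each outcome, and resumes that copy whenever the outcome recurs.

With a reset, polynomial-time learning extends to \emph{weighted automata} over
a field~\cite{BV96,BBBKV00}. These can be exponentially more succinct than
deterministic automata, and they include the switched linear and bilinear
systems of control theory. As far as we know, it has remained open whether
they can be learned in polynomial time without a reset. The method of Rivest
and Schapire does not apply, because a weighted automaton need never visit a
state twice. For the same reason, noise in its outputs cannot be removed by
repeating an experiment.

We answer the question positively, with and without noise. The learner never
tries to return to a state. Instead, it learns to predict the outcomes of many
tests at once, and then fills in a whole observation table for the
\emph{current} state without running any of them.

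Three ingredients are needed. The first is a linear notion of homing sequence.
We show that a random concatenation of the tests of interest is such a
sequence (Section~\ref{sec:homing}). The second turns a linear homing sequence
into predictions (Section~\ref{sec:measure}). The third is a measure of
progress that does not depend on the state to which a table refers, since
that state changes in every round (Section~\ref{sec:learning}). For automata
of dimension $n$ they give the following main results.
\begin{itemize}
\item Over any field, the future behaviour of the automaton is learned exactly
in expected polynomial time, using $O(n^2)$ counterexamples in expectation
(Theorem~\ref{thm:exact}).
\item If the outputs are real, bounded and noisy, then the behaviour on
\emph{all} words of length at most $m$ is learned up to error $\varepsilon$.
The expected time is polynomial, and the expected number of counterexamples is
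$O(n^2\log(2nm/\varepsilon))$ (Theorem~\ref{thm:noisy}).
\end{itemize}
No teacher is needed if accuracy on most words from a given distribution is
enough, or if the target is a noise-free bilinear system
(Section~\ref{sec:consequences}). Throughout, noise affects the observations
only. We do not treat random perturbations of the hidden state.

\paragraph{Related work.}
Besides the algorithm above, Rivest and Schapire~\cite{RS93} treat the
diversity-based representation of finite automata and, without a teacher,
permutation automata. Homing as a substitute for reset, and the use of
randomness to find a homing sequence, are their ideas. Noisy outputs were
studied by Dean et al.~\cite{Dean95}, whose learner is given a distinguishing
sequence, and by Ron and Rubinfeld~\cite{RR97}, whose learner needs no teacher
but takes time polynomial in the cover time, which can be exponential. All
these results concern finitely many states. Wolfe et al.~\cite{WJS05} learn
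predictive state representations without reset, but give no polynomial bound.

In control theory, inputs that determine the final state of a polynomial system
were studied by Sontag~\cite{Sontag79}. Predicting a trajectory as a linear
combination of recorded ones is familiar for time-invariant linear
systems~\cite{WRMD05}. Petreczky and Bako~\cite{PB11} show that one input can
identify a switched linear system that is reversible or stable, using
exponentially many Markov parameters. The finite-sample bounds for a single
trajectory in~\cite{LSS25,SJFD25} assume stability, and the bound for bilinear
systems in~\cite{SJFD25} is exponential in the length of the history
considered. These last two papers allow process noise and use independent
random inputs, whereas we design the input, so their results are incomparable
with ours.

Our treatment of noise borrows three techniques. Lemma~\ref{lem:span} is a
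variant of the determinant argument for barycentric spanners~\cite{AK08}. The
estimation procedure is the Widrow--Hoff rule, analysed with the usual
potential function~\cite{CLW96}. Finally, convex programs that keep
coefficients bounded along a word were used to learn low-rank language models
by Liu and Moitra~\cite{LM25} and by Golowich, Liu and Shetty~\cite{GLS25}.
Definition~\ref{def:lp} follows the linear programming approach of the latter.
Their learners may query any history, and so have a reset.

\section{Homing by Example}\label{sec:example}

Consider a system whose hidden state is a pair of numbers, initially $(1,1)$.
Its two inputs act by
\[
 a\colon (x_1,x_2)\mapsto(x_1+x_2,\,x_2), \qquad
 b\colon (x_1,x_2)\mapsto(x_1,\,x_1+x_2),
\]
and after each input we see the first coordinate. The sum of the coordinates
always increases, so no state is repeated.

Suppose that we play $aa$ and see $o_1,o_2$. Whatever the state was before, it
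is now $(o_2,o_2-o_1)$. If we continued with the test $ba$, the last output
would be $3o_2-o_1$. Thus the outcome of the test is a \emph{linear} function
of what was seen during $aa$. The learner does not know this function, but
can find it by interpolation. Playing $aa\,ba\,aa\,ba\,aa$ gives the following
record.
\begin{center}
\begin{tabular}{c@{\qquad}c}
outputs during $aa$ & outcome of the next $ba$\\ \hline
$(2,3)$ & $7$\\
$(11,15)$ & $34$\\
$(53,72)$ & not played
\end{tabular}
\end{center}
Since $(53,72)=5\cdot(11,15)-(2,3)$, the missing entry is $5\cdot34-7=163$.
The learner knows this while the system is still in the state concerned. By
interleaving several tests, it can know all their outcomes at the same moment.

To turn this into an algorithm, we must first find a word that plays the role
of $aa$. If the outcome of a test is not yet a linear function of the
outputs seen, then appending that test reveals a new linear functional of the
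starting state. This can happen at most $n$ times in dimension $n$. Hence, in a
long random sequence of tests, most prefixes are suitable.

Next, we must reconcile tables that belong to different states. Words that
reach a spanning set of vectors from one state may fail to do so from another.
We therefore track the span of the \emph{matrices} of the row words. It has
dimension at most $n^2$ and does not depend on the state.

Finally, suppose that the outputs are noisy. A formula such as $3o_2-o_1$
amplifies the noise. For bounded systems, we show that a longer random
sequence contains many disjoint groups of outputs, each of which predicts the
test with bounded coefficients. Averaging over the groups suppresses the noise,
although no measurement is ever repeated.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Weighted automata.}
Let $A$ be a finite non-empty alphabet and $\F$ a field. The empty word is
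$\lambda$. A \emph{weighted automaton} of dimension $n\geq1$ consists of a row
vector $\alpha\in\F^n$, a monoid morphism $\mu\colon A^*\to\F^{n\times n}$ and
a column vector $\eta\in\F^n$. It computes the function
$f(w)=\alpha\mu(w)\eta$. With a word $w$ we associate its \emph{column} and its
\emph{operator}, which are the functions
\[
 \col(w)\colon p\mapsto f(pw), \qquad
 \op(w)\colon(p,s)\mapsto f(pws) \qquad (p,s\in A^*).
\]
They depend linearly on $\mu(w)\eta$ and on $\mu(w)$, respectively. So the
columns span a space of dimension at most $n$, and the operators one of
dimension at most $n^2$.

\begin{example}\label{ex:systems}
A deterministic or unambiguous automaton with $n$ states is a weighted
automaton of dimension $n$. A switched linear system updates its state by
$x\mapsto xA_i+uB_i$, where the mode $i$ and the input $u$ are chosen at each
step, and has a scalar output linear in $x$. After adding a constant
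coordinate, it is a weighted automaton whose letters are the pairs $(i,u)$
with $u$ zero or a unit vector.
\end{example}

\paragraph{Interaction without reset.}
The word $p$ played so far is the \emph{history}. The learner can only extend
it, and receives exactly one observation after each letter. We write
$f_p(w)=f(pw)$ for the behaviour after $p$.

\begin{assumption}\label{ass:settings}
We work in one of two settings.
\begin{itemize}
\item In the \emph{exact} setting, $\F$ is arbitrary and the observation on
reaching $p$ is $f(p)$. The learner is not told $n$.
\item In the \emph{noisy} setting, $\F=\R$ and $|f(w)|\leq1$ for all $w$. The
observation on reaching $p$ is $f(p)+\xi$, where $\xi$ is drawn from a
distribution with mean $0$ and fourth moment at most $1$. This distribution may
depend on the interaction so far, but not on the learner's private coins. The
learner knows an upper bound $n$ on the dimension.
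\end{itemize}
\end{assumption}
Other known bounds on the outputs and the noise are reduced to these by
scaling. In the exact setting, a field operation costs one step. In the noisy
setting we take the observations to be rational, and running times are also
polynomial in their bit length.

\paragraph{Approximate spanning.}
In the noisy setting, columns and operators carry the supremum norm, and so lie
in the unit ball. The following replaces linear dependence.

\begin{definition}\label{def:span}
Let $V$ be a real normed space of dimension at most $d$, where $d\geq1$, and
let $0<\theta\leq1$. A vector $g$ is \emph{$\theta$-spanned} by
$g_1,\dots,g_k$ if there is $c\in\R^k$ with $\|c\|_1\leq2d$ and
$\|g-\sum_jc_jg_j\|\leq\theta$.
\end{definition}
We always take $d=n$ for columns and $d=n^2$ for operators. It is important
that the bound on the coefficients does not grow with $k$.

\begin{lemma}\label{lem:span}
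If $g_1,\dots,g_k$ lie in the unit ball of $V$ and none is $\theta$-spanned by
its predecessors, then $k\leq d\log_2(2d/\theta)$.
\end{lemma}
All proofs are given in the appendix.

\section{Linear Homing Sequences}\label{sec:homing}

Fix a finite non-empty set $W\subseteq A^+$ of \emph{tests}. For a sequence
$h=(w_1,\dots,w_k)$ of tests, we write $H_j=w_1\cdots w_j$ and $H=H_k$. To
\emph{play $h$} means to play $H$ and record the $k$ observations made at the
ends of the words $w_j$. The resulting vector is the \emph{signature}. If $h$
is played after history $p$ and there is no noise, the signature is
$(f(pH_1),\dots,f(pH_k))$.

\begin{definition}\label{def:homing}
The sequence $h$ is \emph{homing} for $W$ if for each $w\in W$ there is
$c_w\in\F^k$ such that $\col(Hw)=\sum_jc_{w,j}\col(H_j)$.

In the noisy setting, $h$ is \emph{$\rho$-homing} for $W$ if for each $w\in W$
there is $c_w\in\R^k$ such that
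\[
 \|c_w\|_2\leq\rho \qquad\text{and}\qquad
 \Big\|\col(Hw)-\sum_jc_{w,j}\col(H_j)\Big\|\leq\rho .
\]
\end{definition}
The coefficients $c_w$ have to work for every history. The condition
$\|c_w\|_2\leq\rho$ ensures that they can be applied to a noisy signature.

Let $\Rand(W,K)$ be the following distribution on sequences: choose $k$
uniformly from $\{0,\dots,K-1\}$, and then $w_1,\dots,w_k$ independently and
uniformly from $W$.

\begin{proposition}\label{prop:homing}
Let $h$ be drawn from $\Rand(W,K)$.
\begin{enumerate}
\item The probability that $h$ is not homing for $W$ is at most $n|W|/K$.
\item In the noisy setting, for $0<\rho\leq1$, the probability that $h$ is not
$\rho$-homing for $W$ is at most $10n^4|W|/(\rho^3K)$.
\end{enumerate}
\end{proposition}
Drawing $h$ requires no interaction with the system. The learner will never
need to check whether the draw was successful.

\section{Measuring the Current State}\label{sec:measure}

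We now describe two procedures that can be started after any history and
return a function $T\colon W\to\F$. In both, $T$ is meant to describe the state
in which the procedure \emph{stops}.

\paragraph{Exact observations.}
The procedure $\measure(W,K)$ draws $h$ from $\Rand(W,K)$ and creates an empty
list $L_w$ for each $w\in W$. It then repeats the following trial.
\begin{enumerate}
\item Play $h$, obtaining a signature $o$.
\item If there is $w\in W$ such that $o$ is outside the span of the signatures
in $L_w$, then play one such $w$. Add $(o,y)$ to $L_w$, where $y$ is the last
observation, and start the next trial.
\item Otherwise, for each $w\in W$ write $o=\sum_it_io_i$, where
$L_w=((o_i,y_i))_i$, and put $T(w)=\sum_it_iy_i$. Return $T$.
\end{enumerate}

\begin{proposition}\label{prop:measure}
The procedure $\measure(W,K)$ stops after at most $n|W|+1$ trials. With
probability at least $1-n|W|/K$, it stops at a history $p$ such that
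$T(w)=f_p(w)$ for all $w\in W$.
\end{proposition}

\paragraph{Noisy observations.}
Here interpolation is replaced by regression, and the stopping time is random.
For $\delta,\gamma\in(0,1]$, the procedure $\estimate(W,\delta,\gamma)$ uses the
parameters
\begin{equation}\label{eq:parameters}
 \rho=\frac{\gamma\delta}{4|W|},\qquad
 K=\Big\lceil\frac{20n^4|W|}{\gamma\rho^3}\Big\rceil,\qquad
 \nu=\frac{\rho^2}{16K^3},\qquad
 J=\Big\lceil\frac{|W|}{\nu\rho^2}\Big\rceil .
\end{equation}
It draws $h=(w_1,\dots,w_k)$ from $\Rand(W,K)$, draws $\tau$ uniformly from
$\{1,\dots,J\}$, and sets $\hat c_w=0\in\R^k$ for each $w\in W$. Trial number
$t=1,2,\dots$ is as follows.
\begin{enumerate}
\item Play $h$, obtaining a noisy signature $o$.
\item If $t=\tau$, return the function $T(w)=\hat c_w\cdot o$.
\item Otherwise, play a uniformly random $w\in W$, with last observation $y$.
Replace $\hat c_w$ by $\hat c_w-\nu(\hat c_w\cdot o-y)\,o$, and then clip each
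of its coordinates to $[-1,1]$.
\end{enumerate}

\begin{proposition}\label{prop:estimate}
The procedure $\estimate(W,\delta,\gamma)$ runs in time polynomial in $n$,
$1/\delta$, $1/\gamma$ and the total length of $W$. With probability at least
$1-\gamma$, it stops at a history $p$ such that $|T(w)-f_p(w)|\leq\delta$ for all
$w\in W$.
\end{proposition}
The proposition does not claim that $\hat c_w$ converges to $c_w$. Only the
predictions for the current signature are needed, and this is why no
condition number appears. Note also that the letters played by $\estimate$ do
not depend on the observations.

\section{Learning Algorithms}\label{sec:learning}

As in~\cite{RS93}, a conjecture describes the behaviour from the current state.
After history $p$, the learner may submit a function $\hat f\colon A^+\to\F$ to a
teacher.
\begin{itemize}
\item In the exact setting, a \emph{counterexample} is a word $w\in A^+$ with
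$\hat f(w)\neq f_p(w)$. We write $m$ for a bound on the lengths of the
counterexamples returned. It is used in the analysis only.
\item In the noisy setting, a horizon $m\geq1$ and a rational accuracy
$\varepsilon\in(0,1]$ are given. A counterexample is a word $w$ with
$1\leq|w|\leq m$ and $|\hat f(w)-f_p(w)|>\varepsilon$.
\end{itemize}
The teacher returns an arbitrary counterexample if there is one, and accepts
otherwise. It does not reveal the value $f_p(w)$.

\begin{remark}
One cannot ask for $f$ in place of $f_p$ in general: the first letter played may
make part of the system inaccessible for good. Often nothing is lost. For a
strongly connected finite automaton, every state can still be reached. For the
switched systems of Example~\ref{ex:systems}, linearity shows that
$f_p((i,u)v)-f_p((i,0)v)$ does not depend on $p$. These differences include all
Markov parameters, so $f_p$ determines the input-output map from the zero state.
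\end{remark}

\subsection{Tables and conjectures}

\begin{definition}
A \emph{table} $(U,E,T)$ consists of finite sets $U\subseteq A^*$ and
$E\subseteq A^+$, with $\lambda\in U$ and $A\subseteq E$, and a function
$T\colon W(U,E)\to\F$, where $W(U,E)=UE\cup UAE$. It is \emph{exact at $p$} if
$T$ agrees with $f_p$ on $W(U,E)$, and \emph{$\theta$-accurate at $p$} if they
differ there by at most $\theta$.
\end{definition}

\paragraph{Exact tables.}
For $v\in U\cup UA$, let $\row(v)=(T(ve))_{e\in E}$, and let $R$ be the span of
the $\row(u)$ with $u\in U$. The table is \emph{closed} if $\row(ua)\in R$ for
all $u\in U$ and $a\in A$. It is \emph{consistent} if for all $a\in A$ and
$e\in E$, the vector $(T(uae))_{u\in U}$ is in the span of the vectors
$(T(ue'))_{u\in U}$ with $e'\in E$.

For a closed and consistent table, $\row(u)\mapsto\row(ua)$ extends to a linear
map $M_a\colon R\to R$. As usual~\cite{BV96,BBBKV00}, these maps define a
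conjecture:
\begin{equation}\label{eq:conjecture}
 \hat f(a_1\cdots a_\ell)=
 \big(M_{a_{\ell-1}}\cdots M_{a_1}\row(\lambda)\big)(a_\ell).
\end{equation}
It is computed by a weighted automaton of dimension $\dim R+1$, whose extra
coordinate stores the latest output. The next lemma says that each way of
failing produces a new operator or column. Its conclusions do not mention $p$.

\begin{lemma}\label{lem:progress}
Let $(U,E,T)$ be exact at $p$.
\begin{enumerate}
\item If closedness fails for $u$ and $a$, then $\op(ua)\notin\spn\op(U)$.
\item If consistency fails for $a$ and $e$, then $\col(ae)\notin\spn\col(E)$.
\item If the table is closed and consistent and $\hat f(w)\neq f_p(w)$, then
$\op(v)\notin\spn\op(U)$ for some prefix $v$ of $w$.
\end{enumerate}
\end{lemma}

\paragraph{Noisy tables.}
Errors in the maps $M_a$ could grow exponentially along a word. We therefore
choose the coefficients for all prefixes of the word together. In the noisy
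setting, we fix
\[
 \theta=\frac{\varepsilon}{24mn^3},\qquad B=2n^2,\qquad
 N=\big\lceil 2n^2\log_2(2n^2/\theta)\big\rceil .
\]

\begin{definition}\label{def:lp}
Given a table and a word $w=a_1\cdots a_\ell\in A^+$, consider the following
constraints on $x_0,\dots,x_{\ell-1}\in\R^U$. The vector $x_0$ is the indicator
of $\lambda$, each $x_i$ satisfies $\|x_i\|_1\leq B$, and
\begin{equation}\label{eq:lp}
 \Big|\sum_{u\in U}x_{i-1}(u)T(ua_ie)-\sum_{u\in U}x_i(u)T(ue)\Big|\leq3B\theta
 \qquad(1\leq i<\ell,\ e\in E).
\end{equation}
The \emph{robust conjecture} of the table is
$\hat f(w)=\sum_ux_{\ell-1}(u)T(ua_\ell)$, for the solution found by a fixed
deterministic polynomial-time algorithm for linear programming. If there is no
solution, $\hat f(w)=0$.
\end{definition}
The robust conjecture is represented by the table. It can be evaluated in
polynomial time, without access to the system.

\begin{definition}
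The pair $(U,E)$ \emph{covers} $w$ if $\op(v)$ is $\theta$-spanned by $\op(U)$
for every prefix $v$ of $w$, and $\col(s)$ is $\theta$-spanned by $\col(E)$ for
every non-empty suffix $s$ of $w$. To \emph{insert} $w$ is to add its prefixes to
$U$ and its non-empty suffixes to $E$.
\end{definition}

\begin{lemma}\label{lem:robust}
If $(U,E,T)$ is $\theta$-accurate at $p$, then its robust conjecture satisfies
$|\hat f(w)-f_p(w)|\leq\varepsilon$ for every covered word $w$ with
$1\leq|w|\leq m$.
\end{lemma}

\begin{lemma}\label{lem:insert}
In any sequence of insertions, at most $N$ words are not covered at the time
they are inserted.
\end{lemma}

\subsection{The algorithms}

Only the sets $U$ and $E$ are carried from one round to the next. The entries of
the table are obtained afresh each time, so an unsuccessful measurement can at
worst add some unnecessary words.

\begin{algorithm}[H]
\caption{Learning from exact observations}\label{alg:exact}
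\begin{algorithmic}[1]
\State $U\gets\{\lambda\}$, $E\gets A$
\For{$r=1,2,\dots$}
  \State $W\gets W(U,E)$, $T\gets\measure(W,2r|W|)$ \label{ln:measure}
  \If{closedness fails for some $u$ and $a$}
    \State add $ua$ to $U$
  \ElsIf{consistency fails for some $a$ and $e$}
    \State add $ae$ to $E$
  \ElsIf{the teacher accepts the conjecture~\eqref{eq:conjecture}}
    \State \Return the conjecture
  \Else
    \State add all prefixes of the counterexample to $U$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Learning from noisy observations}\label{alg:noisy}
\begin{algorithmic}[1]
\State $U\gets\{\lambda\}$, $E\gets A$
\Loop
  \State $T\gets\estimate(W(U,E),\theta,1/2)$
  \If{the teacher accepts the robust conjecture of $(U,E,T)$}
    \State \Return the conjecture
  \Else
    \State insert the counterexample
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

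\subsection{Correctness and Termination}

\begin{theorem}\label{thm:exact}
In the exact setting, Algorithm~\ref{alg:exact} terminates with probability
$1$. It returns a weighted automaton that agrees with $f_p$ on $A^+$, where $p$
is the final history. The expected number of counterexamples is $O(n^2)$, and the
expected time is polynomial in $n$, $|A|$ and $m$. Over $\Q$, the expected number
of bit operations is polynomial in $m$ and the size of the target automaton.
\end{theorem}

\begin{theorem}\label{thm:noisy}
In the noisy setting, Algorithm~\ref{alg:noisy} terminates with probability
$1$. It returns a conjecture with $|\hat f(w)-f_p(w)|\leq\varepsilon$ whenever
$1\leq|w|\leq m$, where $p$ is the final history. The expected number of
counterexamples is $O(n^2\log(2nm/\varepsilon))$, and the expected time is
polynomial in $n$, $|A|$, $m$ and $1/\varepsilon$.
\end{theorem}
The proofs allow the history to be extended between rounds. In particular, the
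theorems also hold if the teacher demonstrates each counterexample by playing it
on the system.

\subsection{Consequences}\label{sec:consequences}

For finite automata, noise does not prevent exact learning. The next result
needs neither the distinguishing sequence of~\cite{Dean95} nor the small cover
time of~\cite{RR97}, but it does use the teacher of~\cite{RS93}.

\begin{corollary}\label{cor:dfa}
Consider a deterministic automaton with at most $n$ states and outputs $\pm1$.
Suppose that at each visit to a state, its output is reported correctly with a
probability that depends only on the state and is at least $1/2+\zeta$,
independently of the past. Given $n$ and $\zeta>0$, its future behaviour can be
learned exactly without reset, using weighted automata as conjectures, in
expected time polynomial in $n$, $|A|$, $m$ and $1/\zeta$.
\end{corollary}

A guarantee for all words needs some form of teacher, even with a reset, as the
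usual combination locks show. A guarantee for most words does not.

\begin{corollary}\label{cor:pac}
In the noisy setting, suppose that the learner has no teacher but can draw
unlabelled words from an arbitrary distribution $\mathcal D$ on non-empty words of
length at most $m$. Let $\beta,\gamma\in(0,1]$. In time polynomial in $n$, $|A|$,
$m$, $1/\varepsilon$, $1/\beta$ and $1/\gamma$, it can play a word $p$, chosen
independently of the observations, and compute a conjecture $\hat f$ such that
with probability at least $1-\gamma$,
\[
 \Pr_{w\sim\mathcal D}\big[\,|\hat f(w)-f_p(w)|>\varepsilon\,\big]\leq\beta .
\]
\end{corollary}

Finally, a \emph{bilinear system} over $\Q$ has inputs $u\in\Q^q$, a state update
$x\mapsto x(A_0+\sum_iu_iA_i)+uB_0$ and a scalar output linear in $x$. Here
random inputs can take the place of the teacher.

\begin{corollary}\label{cor:bilinear}
Given exact observations and a bound on the dimension, the future input-output
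behaviour of any bilinear system over $\Q$ can be identified exactly from a single
trajectory, without a teacher, with probability at least $1-\gamma$. The expected
time is polynomial in the dimension bound, the size of the system and
$\log(1/\gamma)$.
\end{corollary}

\section{Future Work}

We have shown that a reset is not needed to learn weighted automata in
polynomial time, and that for bounded automata this remains true under
observation noise. The degrees of our polynomials are high, especially
in~\eqref{eq:parameters}, and we have made no attempt to lower them. It is also
natural to ask whether $O(n)$ counterexamples suffice in the exact setting, as
they do with a reset, and whether linear homing sequences can be constructed
deterministically.

In the noisy setting, our conjectures are evaluated by linear programming. We do
not know how to obtain a small weighted automaton with the same guarantee.
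Another direction is to allow random transitions of the hidden state, as in
partially observable Markov decision processes. There, the best prediction
is in general a non-linear function of the signature.

\appendix

\section{Proofs of Section~\ref{sec:prelims}}

\begin{proof}[of Lemma~\ref{lem:span}]
Let $d'=\dim V$. If $d'=0$ then $k=0$, so assume $d'\geq1$. Fix a determinant
on $V$, and choose $b_1,\dots,b_{d'}$ in the unit ball that maximise its
absolute value. Scale the determinant so that this maximum is $1$. Put
$\kappa=\theta/(2d)$. Let $\Delta_j$ be the largest absolute determinant of $d'$
vectors from
\[
 \{\kappa b_1,\dots,\kappa b_{d'},g_1,\dots,g_j\}.
\]
Then $\kappa^{d'}=\Delta_0\leq\Delta_j\leq1$.

For $j<k$, expand $g_{j+1}$ in a basis that attains $\Delta_j$. Suppose that all
coefficients have absolute value at most $2$. Dropping the terms $\kappa b_i$
changes the sum by at most $2d\kappa=\theta$ in norm, and the remaining
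coefficients have $1$-norm at most $2d$. So $g_{j+1}$ is $\theta$-spanned by its
predecessors, contrary to the hypothesis. Hence some coefficient exceeds $2$ in
absolute value. Exchanging the corresponding basis vector for $g_{j+1}$ gives
$\Delta_{j+1}>2\Delta_j$. It follows that $2^k\kappa^{d'}\leq1$, and so
$k\leq d\log_2(2d/\theta)$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:homing}}

\begin{proof}[of Proposition~\ref{prop:homing}]
Draw $w_1,\dots,w_K$ independently and uniformly from $W$. Call
$k\in\{0,\dots,K-1\}$ \emph{bad} if $(w_1,\dots,w_k)$ lacks the required homing
property. In each of the two cases we will mark some indices $j\in\{1,\dots,K\}$,
the decision for $j$ depending only on $w_1,\dots,w_j$, so that:
\begin{enumerate}
\item[(a)] at most $Z$ indices are marked;
\item[(b)] if $k$ is bad, then some value of $w_{k+1}$ causes $k+1$ to be marked.
\end{enumerate}
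By (b), $\Pr[k+1\text{ is marked}]\geq\Pr[k\text{ is bad}]/|W|$. Summing over $k$
and using (a), a uniformly random $k$ is bad with probability at most $Z|W|/K$.

For the first claim, mark $j$ if $\col(H_j)$ is outside the span of
$\col(H_1),\dots,\col(H_{j-1})$. Then (a) holds with $Z=n$, and (b) is immediate
from Definition~\ref{def:homing}.

For the second claim, take $M=\lceil4n^2/\rho^2\rceil$ bins, initially empty, and
process $j=1,\dots,K$ in order. If there is a bin $I$ such that $\col(H_j)$ is not
$\rho$-spanned by $(\col(H_i))_{i\in I}$, put $j$ into the first such bin and mark
it. By Lemma~\ref{lem:span}, each bin receives at most
$n\log_2(2n/\rho)\leq2n^2/\rho$ indices. Since $M\leq5n^2/\rho^2$, property (a)
holds with $Z=10n^4/\rho^3$.

For (b), suppose that the choice $w_{k+1}=w$ leaves $k+1$ unmarked. Then the bins
provide vectors $c^1,\dots,c^M\in\R^k$ with disjoint supports, each satisfying
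\[
 \|c^i\|_1\leq2n \qquad\text{and}\qquad
 \Big\|\col(H_kw)-\sum_jc^i_j\col(H_j)\Big\|\leq\rho .
\]
Their average $c_w$ satisfies the second inequality too. As the supports are
disjoint,
\[
 \|c_w\|_2^2=\frac1{M^2}\sum_i\|c^i\|_2^2\leq\frac{4n^2}{M}\leq\rho^2 .
\]
So if no $w\in W$ causes $k+1$ to be marked, then $(w_1,\dots,w_k)$ is
$\rho$-homing. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:measure}}

\begin{proof}[of Proposition~\ref{prop:measure}]
Every signature lies in the image of the linear map
$x\mapsto(x\mu(H_j)\eta)_{j\leq k}$ on $\F^n$. The signatures in a list are
linearly independent, so each list has at most $n$ entries. Every trial but the
last extends a list, which gives the bound on the number of trials.

Suppose that $h$ is homing, with coefficients $c_w$. Whenever playing $h$ ends at
a history $p'$ with signature $o'$, we have $f(p'w)=c_w\cdot o'$. In particular,
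$y_i=c_w\cdot o_i$ for all entries of $L_w$. At the final history $p$,
\[
 T(w)=\sum_it_i\,(c_w\cdot o_i)=c_w\cdot o=f_p(w).
\]
The probability bound follows from Proposition~\ref{prop:homing}. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:estimate}]
The time bound follows from~\eqref{eq:parameters}. If the coordinates of
$\hat c_w$ are kept over a common denominator, each update adds only polynomially
many bits.

By Proposition~\ref{prop:homing}, $h$ fails to be $\rho$-homing with probability
at most $\gamma/2$. Fix a $\rho$-homing $h$, with coefficients $c_w$. Since
$\tau$ is private and affects only when the procedure stops, we may imagine that
all $J$ trials are carried out in full, and that $\tau$ is drawn independently
afterwards.

In trial $t$, let $p_t$ be the history just after playing $h$, let $o_t$ be the
signature, and let $\hat c_{w,t}$ be the coefficients before the update. Let $v_t$
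be the random test and $y_t$ its last observation. For each $w\in W$, define
\[
 e_t(w)=\hat c_{w,t}\cdot o_t-f(p_tw), \qquad
 b_t(w)=c_w\cdot o_t-f(p_tw).
\]
These are the errors of the learned and of the ideal coefficients.

\smallskip\noindent\emph{The ideal error.}
Write $o_t=\bar o_t+(\xi_1,\dots,\xi_k)$, where $\bar o_t$ is the noise-free
signature. Definition~\ref{def:homing} gives
$|c_w\cdot\bar o_t-f(p_tw)|\leq\rho$. Tests are non-empty, so the $\xi_j$ belong to
different time steps. Each has conditional mean zero and conditional variance at
most $1$. They are therefore uncorrelated, and
$\Ex(\sum_jc_{w,j}\xi_j)^2\leq\|c_w\|_2^2\leq\rho^2$. Hence
\begin{equation}\label{eq:ideal}
 \Ex\,b_t(w)^2\leq4\rho^2 .
\end{equation}

\smallskip\noindent\emph{The size of an update.}
Let $G_t=(\hat c_{v_t,t}\cdot o_t-y_t)\,o_t$. Every observation has $L^4$-norm at
most $2$, and the coordinates of $\hat c_{v_t,t}$ lie in $[-1,1]$. So
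$\hat c_{v_t,t}\cdot o_t-y_t$ has $L^4$-norm at most $2(k+1)\leq2K$, and
$\|o_t\|_2^2$ has $L^2$-norm at most $4K$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gradient}
 \Ex\,\|G_t\|_2^2\leq16K^3 .
\end{equation}

\smallskip\noindent\emph{The potential.}
Let $D_t=\sum_w\|\hat c_{w,t}-c_w\|_2^2$, so that $D_1\leq|W|$. Clipping does not
increase the distance to $c_w$, because $c_w\in[-1,1]^k$. Moreover,
$(\hat c_{w,t}-c_w)\cdot o_t=e_t(w)-b_t(w)$. Thus
\[
 D_{t+1}\leq D_t
 -2\nu\,\big(e_t(v_t)-b_t(v_t)\big)\big(\hat c_{v_t,t}\cdot o_t-y_t\big)
 +\nu^2\|G_t\|_2^2 .
\]
Condition on everything up to the observation of $o_t$. This fixes $e_t$ and
$b_t$, and $v_t$ is still uniform. Given also $v_t$, the mean of $y_t$ is
$f(p_tv_t)$, so the mean of $\hat c_{v_t,t}\cdot o_t-y_t$ is $e_t(v_t)$. Now use
$2(e-b)e\geq e^2-b^2$ together with~\eqref{eq:ideal} and~\eqref{eq:gradient}:
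\[
 \Ex D_{t+1}\leq\Ex D_t-\frac{\nu}{|W|}\sum_w\Ex\,e_t(w)^2
 +4\nu\rho^2+16\nu^2K^3 .
\]
Summing over $t=1,\dots,J$ and using $D_{J+1}\geq0$, we obtain
\[
 \Ex\sum_we_\tau(w)^2
 \leq|W|\Big(\frac{|W|}{\nu J}+4\rho^2+16\nu K^3\Big)
 \leq6|W|\rho^2 .
\]
By Markov's inequality, the probability that $|e_\tau(w)|>\delta$ for some $w$ is
at most $6|W|\rho^2/\delta^2=3\gamma^2/(8|W|)\leq\gamma/2$. Since
$e_\tau(w)=T(w)-f_p(w)$ for the final history $p=p_\tau$, the total failure
probability is at most $\gamma$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:learning}}

\begin{proof}[of Lemma~\ref{lem:progress}]
As the table is exact, we can extend $\row$ to all words by
$\row(v)=(f(pve))_{e\in E}$. Suppose that $\op(v)=\sum_{u\in U}t_u\op(u)$.
Evaluating at $(p,e)$ and at $(p,ae)$ gives
\begin{equation}\label{eq:rows}
 \row(v)=\sum_ut_u\row(u), \qquad \row(va)=\sum_ut_u\row(ua).
\end{equation}
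The first equation shows $\row(v)\in R$, which proves the first claim.

If $\col(ae)=\sum_{e'\in E}t_{e'}\col(e')$, then evaluating at $pu$ gives
$T(uae)=\sum_{e'}t_{e'}T(ue')$ for all $u\in U$. This proves the second claim.

For the third, let $w=a_1\cdots a_\ell$, and suppose that
$\op(v)\in\spn\op(U)$ for every prefix $v$ of $w$. By~\eqref{eq:rows}, each such
$v$ satisfies $\row(v)\in R$ and $M_a\row(v)=\row(va)$ for all $a$. By induction,
\[
 M_{a_{\ell-1}}\cdots M_{a_1}\row(\lambda)=\row(a_1\cdots a_{\ell-1}).
\]
The entry of this vector at $a_\ell$ is $f_p(w)$, so $\hat f(w)=f_p(w)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:robust}]
Let $w=a_1\cdots a_\ell$, and put $v_i=a_1\cdots a_i$ and
$s_i=a_{i+1}\cdots a_\ell$.

We first show that the constraints have a solution. For $1\leq i<\ell$, let $x_i$
witness that $\op(v_i)$ is $\theta$-spanned by $\op(U)$. The prescribed $x_0$ is
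such a witness for $v_0=\lambda$. All these vectors have $1$-norm at most $B$.
Evaluating the operators at $(p,a_ie)$ and at $(p,e)$ shows that both
\[
 \sum_ux_{i-1}(u)f(pua_ie) \qquad\text{and}\qquad \sum_ux_i(u)f(pue)
\]
are within $\theta$ of $f(pv_ie)$. Replacing $f_p$ by $T$ changes each sum by at
most $B\theta$. As $2\theta+2B\theta\leq3B\theta$, the constraints~\eqref{eq:lp}
hold.

Now let $x_0,\dots,x_{\ell-1}$ be \emph{any} solution. For $1\leq i<\ell$, define a
linear functional on the span of the columns by
\[
 \varphi_i(g)=\sum_ux_{i-1}(u)\,g(pua_i)-\sum_ux_i(u)\,g(pu).
\]
Its norm is at most $2B$. By~\eqref{eq:lp} and the accuracy of the table,
$|\varphi_i(\col(e))|\leq5B\theta$ for all $e\in E$. Since $\col(s_i)$ is
$\theta$-spanned by $\col(E)$,
\[
 |\varphi_i(\col(s_i))|\leq2n\cdot5B\theta+2B\theta\leq24n^3\theta .
\]
Put $F_i=\sum_ux_i(u)f(pus_i)$. Then $F_0=f_p(w)$, and
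$F_{i-1}-F_i=\varphi_i(\col(s_i))$, and $|F_{\ell-1}-\hat f(w)|\leq B\theta$.
Therefore
\[
 |\hat f(w)-f_p(w)|\leq24(\ell-1)n^3\theta+B\theta\leq24mn^3\theta=\varepsilon,
\]
as claimed. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:insert}]
For each word that is not covered when inserted, select a prefix or suffix that
witnesses this. A selected prefix is then added to $U$. So in the sequence of
operators of selected prefixes, none is $\theta$-spanned by its predecessors. The
same holds for the columns of selected suffixes. By Lemma~\ref{lem:span}, there
are at most $n^2\log_2(2n^2/\theta)+n\log_2(2n/\theta)\leq N$ selections. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
The algorithm returns only a conjecture that the teacher has accepted, so its
output is correct. Call a round \emph{good} if its table is exact at the history
where the measurement stops. By Proposition~\ref{prop:measure}, each round
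$r\geq n$ is good with probability at least $1/2$, whatever happened earlier.

The number $\dim\spn\op(U)+\dim\spn\col(E)$ never decreases and is at most
$n^2+n$. By Lemma~\ref{lem:progress}, it increases in every good round that does
not return. So there are at most $n^2+n+1$ good rounds. The total number of rounds
is thus stochastically dominated by $n$ plus a sum of $n^2+n+1$ independent
geometric variables of mean $2$. It is almost surely finite, its mean is $O(n^2)$,
and each of its fixed moments is polynomial in $n$.

In round $r$ we have $|U|+|E|\leq1+|A|+r(m+1)$, and the words in $U$ and $E$ have
length at most $m+r$. By Proposition~\ref{prop:measure}, the cost of the first $r$
rounds is polynomial in $r$, $n$, $|A|$ and $m$. Together with the bound on the
moments, this bounds the expected time.

Over $\Q$, the bit length of an observation is polynomial in the length of the
history and the size of the target. The table and the conjecture are obtained from
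the observations of the current round by a constant number of successive stages of
Gaussian elimination. This gives the bound on bit operations. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:noisy}]
Again, the output has been accepted by the teacher. Call a round \emph{good} if its
table is $\theta$-accurate at the history where $\estimate$ stops. By
Proposition~\ref{prop:estimate}, every round is good with probability at least
$1/2$, whatever happened earlier. By Lemma~\ref{lem:robust}, a counterexample in a
good round is not covered. So, by Lemma~\ref{lem:insert}, there are at most $N+1$
good rounds.

The number of rounds is therefore dominated by a sum of $N+1$ independent geometric
variables of mean $2$, and $N=O(n^2\log(2nm/\varepsilon))$. In round $r$, the sets
$U$ and $E$ contain at most $1+|A|+2rm$ words, each of length at most $m$. The bound
on the expected time follows as in the previous proof. \qed
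\end{proof}

\begin{proof}[of Corollary~\ref{cor:dfa}]
Let $g(p)\in\{-1,1\}$ be the true output after history $p$. Halve all observations,
and let $f(p)$ be the mean of the halved observation. Both $f$ and $g$ depend only
on the current state, so both are computed by weighted automata of dimension $n$.
The noise has absolute value at most $1$, so $f$ satisfies
Assumption~\ref{ass:settings}. Moreover, $g(p)f(p)\geq\zeta$ for all $p$.

Run Algorithm~\ref{alg:exact} for $g$ over $\Q$, but in Line~\ref{ln:measure} take
$T$ to be the signs of the values returned by $\estimate(W,\zeta/2,1/2)$. With
probability at least $1/2$, this table is exact for $g$ at the current history.
The proof of Theorem~\ref{thm:exact} uses only this property of the measurement and
its polynomial cost. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:pac}]
Let $L=\lceil2N/(\beta\gamma)\rceil$, and choose $k$ uniformly from
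$\{0,\dots,L-1\}$. Starting from $(U,E)=(\{\lambda\},A)$, insert $k$ independent
samples from $\mathcal D$. Then run $\estimate(W(U,E),\theta,\gamma/2)$ and return
the robust conjecture. The letters played do not depend on the observations.

Let $\pi_j$ be the probability under $\mathcal D$ of the words that are not covered
after $j$ insertions. If $L$ samples were inserted, the expected number not covered
at the time of insertion would be $\sum_{j<L}\Ex\,\pi_j$. By
Lemma~\ref{lem:insert}, this is at most $N$. So
$\Ex\,\pi_k\leq\beta\gamma/2$, and $\pi_k>\beta$ with probability at most
$\gamma/2$. The table fails to be $\theta$-accurate with probability at most
$\gamma/2$. Outside these two events, Lemma~\ref{lem:robust} gives the claim. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:bilinear}]
After adding a constant coordinate, the system is a weighted automaton over the
infinite alphabet $\Q^q$, and $\mu(u)$ is an affine function of $u$. Let $n$ be the
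known bound on its dimension. Let $A$ consist of the zero vector and the $q$ unit
vectors, so that every input is a unique affine combination $u=\sum_{a\in A}t_aa$.

Run Algorithm~\ref{alg:exact} with this $A$, allowing arbitrary inputs in
histories, in $U$ and in counterexamples. The dimension bounds for columns and
operators, and Proposition~\ref{prop:measure}, do not use finiteness of the
alphabet. Extend the conjecture~\eqref{eq:conjecture} affinely in each letter, so
that $M_u=\sum_at_aM_a$. Since $f(pvus)=\sum_at_af(pvas)$ for all words $v$ and $s$,
the proof of Lemma~\ref{lem:progress} remains valid.

In round $r$, simulate the teacher as follows. Let $p$ be the current history, and
put $\ell=n+\dim R+1$. Play a word $z$ of $\ell$ inputs whose coordinates are
independent and uniform in $\{1,\dots,\lceil2^r\ell/\gamma\rceil\}$. If $\hat f$
mispredicts the observation after some non-empty prefix of $z$, use that prefix as
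the counterexample. Otherwise, stop and return the automaton for
$w\mapsto\hat f(zw)$. If $\hat f$ agrees with $f_p$ on all non-empty words, this
automaton is correct for the final history $pz$.

Suppose that $\hat f$ does not agree with $f_p$. Both are affine in each letter, so
they differ on a word in $A^+$, say one beginning with $a$. The function
$v\mapsto\hat f(av)-f_p(av)$ is computed by a weighted automaton of dimension at
most $\ell$. A non-zero function of this kind is non-zero on some word of length
less than $\ell$~\cite{BR11}. So for some $1\leq j\leq\ell$, the difference
$\hat f-f_p$ on words of length $j$ is a non-zero polynomial of degree at most $j$
in the input coordinates. Such a polynomial vanishes at a uniformly random point of
a grid with side $S$ with probability at most $j/S$~\cite{Schwartz80}. Hence a wrong
conjecture is accepted in round $r$ with probability at most $\gamma2^{-r}$, and in
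some round with probability at most $\gamma$.

Every counterexample used is genuine, so the number of rounds is bounded as in
Theorem~\ref{thm:exact}. In round $r$ we have $\dim R\leq|E|\leq q+r$. Thus the
lengths of the words and the bit lengths of their letters are polynomial in $r$,
$n$, $q$ and $\log(1/\gamma)$, and the time bound follows. \qed
\end{proof}

\end{document}
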